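\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gc}{[\hspace{-0.65mm}[}
\newcommand{\dc}{]\hspace{-0.65mm}]}

\title{On the dimension of simple modules over solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gelfand--Kirillov dimensions of the simple modules with a given annihilator over a finite-dimensional solvable Lie algebra, the base field being algebraically closed of characteristic zero. They form an explicit union of intervals, indexed by subgroups of a commutative algebraic group attached to the annihilator. The proof combines McConnell's structure theorem with Ax's method in differential algebra and a construction of simple modules from first-order operators. For algebraic Lie algebras there is a single interval, whereas for non-algebraic ones we show that there can be arbitrarily many gaps.
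\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $\g$ be a finite-dimensional solvable Lie algebra over $k$. We fix a primitive ideal $P$ of the enveloping algebra $U(\g)$ and set
$$R=U(\g)/P,\qquad d=\GK R.$$
The primitive ideals of $U(\g)$ are classified by the orbit method \cite{Dix}, but the simple modules with annihilator $P$ are in general far too numerous to be listed. Their first numerical invariant is the Gelfand--Kirillov dimension, and this paper answers the following question: which values does it take?

When $\g$ is nilpotent, $R$ is a Weyl algebra and the answer is known. Bernstein's inequality gives the lower bound $d/2$, and for some time it was expected that every simple module attains it. Stafford \cite{St} constructed simple modules of dimension $d-1$, and further families were found by Bernstein and Lunts \cite{BL} and by Coutinho \cite{Cou}. Tensor products then give every value in between; see Mathieu's argument in \cite[Appendix]{SS}.

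For algebraic Lie algebras the lower bound $d/2$ persists, by Gabber's inequality \cite[Theorem 9.11]{KL}. McConnell \cite{M5} discovered that it fails for non-algebraic solvable Lie algebras, and raised a question about the dimensions that can occur instead. Gupta and Dey Sarkar \cite{GD} answered it for simple differential operator rings in one derivation over a Laurent polynomial ring, where only two values are possible. To our knowledge, no description was available for a general primitive ideal.

To state our results we need a family of algebras. Let $G$ be a connected commutative linear algebraic group, so that $G$ is a product of copies of $\Ga$ and $\Gm$. We regard $\Lie G$ as the space of invariant derivations of $\co=k[G]$.

\begin{defn}
Let $F$ be a subspace of $\Lie G$ and let $\omega$ be an alternating form on $F$. The algebra $D(G,F,\omega)$ is generated by $\co$ and by elements $\partial_v$, depending linearly on $v\in F$, with relations
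$$[\partial_v,f]=v(f),\qquad [\partial_v,\partial_w]=\omega(v,w)\qquad (v,w\in F,\ f\in\co).$$
For a subspace $W\subseteq F$, we write $G_W$ for the smallest closed subgroup of $G$ whose Lie algebra contains $W$. With $s=\dim F$, we set
$$\Sigma(G,F)=\{s\}\ \cup \bigcup_{0\ne W\subseteq F}\gc\, s+\dim G_W-\dim W,\ s+\dim G_W-1\,\dc .$$
\end{defn}

The dimension of $G_W$ is a matter of linear algebra. It is the dimension of the projection of $W$ to the additive factor of $G$, plus the rank of the group of linear forms on $W$ obtained by differentiating homomorphisms $G\to\Gm$.

By a theorem of McConnell, recalled in \S\ref{structure}, inverting the nonzero semi-invariants of $R$ produces a simple algebra $D(G,F,\omega)$ with $G_F=G$. We call any such $(G,F)$ a \emph{McConnell pair} of $P$. It satisfies $d=s+\dim G$. Our main result is the following.

\begin{thm}\label{main}
Let $(G,F)$ be a McConnell pair of $P$. An integer is the Gelfand--Kirillov dimension of a simple $U(\g)$-module with annihilator $P$ if and only if it belongs to $\Sigma(G,F)$.
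\end{thm}

In particular the form $\omega$ has no influence on the answer. The formula is easily evaluated in the cases considered before, and in several new ones.

\begin{thm}\label{special}
Assume that $P$ has infinite codimension, and let $\Sigma$ be the set of dimensions of the simple modules with annihilator $P$.
\begin{enumerate}
\item We have $\{s\}\cup\gc d-s,d-1\dc\subseteq\Sigma\subseteq\gc s,d-1\dc$.
\item If $\dim(F\cap\Lie H)\le\max(0,s-\operatorname{codim}H)$ for every closed subgroup $H$ of $G$, then $\Sigma=\{s\}\cup\gc d-s,d-1\dc$.
\item If $\g$ is algebraic, then $\Sigma=\gc d/2,d-1\dc$.
\end{enumerate}
\end{thm}

The hypothesis of (2) always holds when $s=1$, which gives back the dichotomy of \cite{GD}. It also holds for a very general subspace of the Lie algebra of a complex torus.

It is tempting to guess that $\Sigma$ always has one of these two shapes, but it need not. Let $\g=k^2\ltimes k^6$, where $k^2$ acts diagonally on $k^6$ with weights
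\begin{equation}\label{example}
(1,0),\ (\sqrt2,0),\ (\sqrt3,0),\ (0,1),\ (0,\sqrt2),\ (0,\sqrt3).
\end{equation}
The zero ideal is primitive, and we shall see that $\Sigma=\{2,4,5,6,7\}$. In fact any finite pattern can be made to appear.

\begin{thm}\label{gaps}
Let $J$ be a nonempty finite set of positive integers and let $n>\sum_{j\in J}j$. There is a complex metabelian Lie algebra $\g$ of dimension $n+2$ such that the dimensions of the faithful simple $U(\g)$-modules are exactly
$$\{2,\,n,\,n+1\}\cup\{n+1-j\mid j\in J\}.$$
\end{thm}

The proof of Theorem \ref{main} has two halves. A simple $D(G,F,\omega)$-module lives on a subvariety $Y$ of $G$. Simplicity forces the vector fields along $F$ that are tangent to $Y$ to have no common first integral. Ax's method \cite{Ax} shows that such a subvariety meets the translates of $F$ in the expected dimension inside the smallest coset containing it, and this creates the gaps. For the converse we choose $Y$ so that it carries a derivation with no invariant ideals, and impose one first-order equation, as Stafford \cite{St} and Coutinho \cite{Cou} do for Weyl algebras. We give this equation a pole of high order, which keeps the module simple on passing from a localization back to $R$.

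Section 2 recalls McConnell's theorem and compares modules over $R$ and over its localization. In \S 3 we show that no value outside $\Sigma(G,F)$ occurs. In \S 4 we realize every value in $\Sigma(G,F)$ and prove Theorem \ref{main}. Theorems \ref{special} and \ref{gaps} are deduced in \S 5, and \S 6 contains a question on quantum tori.

The following conventions are in force.
\begin{enumerate}
\item[$(i)$] Modules are left modules, and $\gc a,b\dc$ is the set of integers $i$ with $a\le i\le b$.
\item[$(ii)$] A \emph{character} of an algebraic group is a homomorphism to $\Ga$ or to $\Gm$. It is called additive or multiplicative accordingly.
\item[$(iii)$] We use multi-index notation, with products taken in a fixed order, and $\varepsilon_i$ is the $i$th unit multi-index.
\item[$(iv)$] A commutative ring with a derivation $\xi$ is \emph{$\xi$-simple} if it has no nonzero proper ideal stable under $\xi$.
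\end{enumerate}

\section{McConnell's algebras}

In this section we reduce the problem to the algebras $D(G,F,\omega)$ and prove a growth estimate for their modules.

\subsection{The structure theorem}\label{structure}

Let $V$ be a finite-dimensional vector space, $\delta$ an alternating form on $V$, and $\Gamma$ a finitely generated subgroup of $V^*$. The algebra $\mathcal A(V,\delta,\Gamma)$ is generated by $V$ and by the group algebra $k\Gamma=\bigoplus_\gamma kx^\gamma$, with relations $[v,w]=\delta(v,w)$ and $[v,x^\gamma]=\gamma(v)x^\gamma$. Write $V^\Gamma$ for the common kernel of the elements of $\Gamma$. A \emph{semi-invariant} of $R$ is a common eigenvector for the adjoint action of $\g$.

\begin{thm}[McConnell \cite{M1,M2,M4}; see {\cite[\S\S14.8--14.9]{MR}}]\label{mcc}
The algebra $\mathcal A(V,\delta,\Gamma)$ is simple if and only if $V^\Gamma$ meets the radical of $\delta$ trivially. If $P$ is primitive, then the localization of $R$ at its nonzero semi-invariants is a simple algebra with centre $k$, and it is isomorphic to some $\mathcal A(V,\delta,\Gamma)$.
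\end{thm}

To rewrite this algebra, choose a maximal $\delta$-isotropic subspace $L$ of $V^\Gamma$. The commutative subalgebra $S(L)\otimes k\Gamma$ is the coordinate ring of $G=L^*\times\operatorname{Hom}(\Gamma,k^*)$. Each $v\in V$ acts on it, by commutators, as an invariant derivation. The resulting map $V\to\Lie G$ has kernel $L$, by the maximality of $L$. Let $F$ be its image, identify $F$ with a complement of $L$ in $V$, and let $\omega$ be the restriction of $\delta$. Then
$$\mathcal A(V,\delta,\Gamma)=D(G,F,\omega).$$
If the centre is $k$, then $G_F=G$, since a nontrivial character of $G/G_F$ would be a nonscalar central element.

The algebra $D(G,F,\omega)$ is finitely generated, and products of semi-invariants are semi-invariants. So the localization in Theorem \ref{mcc} equals $R[e^{-1}]$ for a single semi-invariant $e$.

\begin{lem}\label{transfer}
Let $R$ be a prime factor ring of $U(\g)$ and let $e\in R$ be a nonzero semi-invariant such that $A=R[e^{-1}]$ is simple. Then $\GK A=\GK R$, and the following hold.
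\begin{enumerate}
\item Every faithful simple $R$-module is a simple $A$-module, and has the same dimension over both algebras.
\item If a simple $A$-module $M$ has a nonzero element $m$ with $m\in eRm$, then $M$ is a faithful simple $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R^{(n)}$ be the standard filtration of $R$. For $x\in\g$ we have $xe\in e(x+k)$, so $eR^{(n)}=R^{(n)}e$. The space $U=R^{(1)}+ke^{-1}$ generates $A$, and
$$U^n\subseteq\sum_{i\le n}R^{(n)}e^{-i}.$$
If $e\in R^{(c)}$, the right side lies in $R^{((c+1)n)}e^{-n}$. Thus $\GK A=\GK R$.

(1) Let $M$ be faithful and simple. The kernel and image of $e$ on $M$ are submodules and $eM\ne0$, so $e$ acts bijectively and $M$ is an $A$-module. Fix $m\neq0$ and choose $c$ with $e^{-1}m\in R^{(c)}m$. Induction gives $e^{-i}m\in R^{(ci)}m$. Hence $R^{(n)}m\subseteq U^nm\subseteq R^{((c+1)n)}m$, and the two dimensions agree.

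(2) We have $Rm=eRm$, so $Rm$ is stable under $e^{-1}$ and equals $M$. A nonzero $R$-submodule of $M$ generates $M$ over $A$, so it contains $e^im$ for some $i$. It therefore contains $Re^im=e^iM=M$. Finally $M$ is faithful because $A$ is simple.
\end{proof}

\subsection{Growth of cyclic modules}

From now until \S\ref{proofmain}, $A=D(G,F,\omega)$ and $s=\dim F$. Choose a basis $v_1,\dots,v_s$ of $F$ and write $\partial_i=\partial_{v_i}$. Then $A$ is an iterated differential operator ring over $\co$, and $A=\bigoplus_\alpha\partial^\alpha\co$. The filtration by order, that is, by degree in the $\partial_i$, has associated graded ring $\co\otimes S(F)$. In particular the units of $A$ lie in $\co$. For $0\ne h\in\co$, the powers of $h$ form an Ore set and the localization is $A_h=\bigoplus_\alpha\partial^\alpha\co_h$.

Let $\co^{(1)}$ be spanned by $1$, the additive coordinates of $G$, and the multiplicative coordinates with their inverses. Put $\co^{(n)}=(\co^{(1)})^n$ and
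$$A^{(n)}=\sum_{|\alpha|\le n}\partial^\alpha\co^{(n-|\alpha|)}.$$
As $A^{(1)}$ is closed under commutators, $A^{(n)}=(A^{(1)})^n$. Counting gives $\GK A=s+\dim G$.

\begin{lem}\label{growth}
Let $\p$ be the ideal of an irreducible closed subvariety $Y$ of $G$. Then $\GK A/A\p=s+\dim Y$, and every proper quotient of $A/A\p$ has dimension at most $s+\dim Y-1$.
\end{lem}

\begin{proof}
Let $\bar1$ be the generator of $A/A\p$ and choose a complement $C_j$ to $\p\cap\co^{(j)}$ in $\co^{(j)}$. Since $A\p=\bigoplus\partial^\alpha\p$, the space $X_n=\sum_{|\alpha|\le n}\partial^\alpha C_{n-|\alpha|}$ maps isomorphically onto $A^{(n)}\bar1$. For large $n$ its dimension $\pi(n)$ is a polynomial of degree $s+\dim Y$.

Let $0\ne u\in A^{(c)}\bar1$. For the order filtration, the associated graded module of $A/A\p$ is the domain $(\co/\p)\otimes S(F)$. A nonzero $x\in X_n$ has nonzero symbol in this domain, so $xu\neq0$. The image of $A^{(n+c)}\bar1$ modulo $Au$ therefore has dimension at most $\pi(n+c)-\pi(n)$, a polynomial of smaller degree.
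\end{proof}

\section{The support of a simple module}

In this section we prove that the dimension of every simple $A$-module lies in $\Sigma(G,F)$.

\subsection{Operators tangent to a subvariety}\label{chart}

Let $Y\subseteq G$ be an irreducible closed subvariety with ideal $\p$ and function field $K$. An element $\sum v_i\otimes a_i$ of $F\otimes K$ defines a derivation $f\mapsto\sum a_iv_i(f)$ from $\co$ to $K$. Since invariant vector fields trivialize the tangent bundle, this derivation determines the element.

\begin{defn}
We denote by $F_Y$ the subspace of $F\otimes K$ consisting of the derivations that vanish on $\p$, and we regard its elements as derivations of $K$. A \emph{first integral} on $Y$ is an element of $K$ killed by $F_Y$.
\end{defn}

Put $t=\dim_KF_Y$ and $r=s-t$, and let $\xi_1,\dots,\xi_t$ be any basis of $F_Y$. Number the $v_i$ so that $v_1,\dots,v_r$ are independent modulo $F_Y$. Their restrictions to $\p$ are then independent over $K$. Consequently there is $h\in\co\setminus\p$ with the following properties, where $B=\co_h/\p\co_h$.
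\begin{itemize}
\item There are $f_1,\dots,f_r\in\p\co_h$ with $v_i(f_j)=\delta_{ij}$ in $B$ for $1\le i,j\le r$.
\item The $\xi_j$ lift to elements $\sum_iv_i\otimes a_{ij}$ of $F\otimes\co_h$ which, together with $v_1,\dots,v_r$, form an $\co_h$-basis.
\end{itemize}
Any multiple of $h$ outside $\p$ has the same properties. We set
$$\hat\xi_j=\sum_i\partial_ia_{ij}\in A_h,$$
with the coefficients on the right. Comparing symbols shows that $A_h$ is a free right $\co_h$-module on the monomials $\partial^\alpha\hat\xi^\beta$ with $\alpha\in\mathbb N^r$ and $\beta\in\mathbb N^t$. From here on, $\partial^\alpha$ involves only $\partial_1,\dots,\partial_r$.

Let $M$ be an $A_h$-module and let $N=\{n\in M\mid \p n=0\}$. The lift of $\xi_j$ preserves $\p\co_h$, so $N$ is stable under $\co_h$ and under the $\hat\xi_j$. More generally, each $\xi\in F_Y\cap(F\otimes B)$ gives an operator $\hat\xi$ on $N$, independent of the lifts of its coefficients. A direct computation gives, on $N$,
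\begin{equation}\label{comm}
[\hat\xi,f]=\xi(f),\qquad[\hat\eta,\hat\xi]=\widehat{[\eta,\xi]}+\omega(\eta,\xi),
\end{equation}
where $f\in B$ and $\omega$ is extended $B$-bilinearly. Here $[\eta,\xi]$ again lies in $F_Y\cap(F\otimes B)=\sum_jB\xi_j$.

Let $D$ be the algebra of operators on $N$ generated by $B$ and the $\hat\xi_j$. By \eqref{comm},
$$D=\sum_\beta B\hat\xi^\beta=\sum_\beta\hat\xi^\beta B,$$
and the filtration by $|\beta|$ has a finitely generated commutative associated graded algebra.

The next lemma adapts Kashiwara's equivalence \cite[\S1.6]{HTT} to our setting.

\begin{lem}\label{kash}
Keep the above notation.
\begin{enumerate}
\item Let $u=\sum_{|\alpha|\le j}\partial^\alpha n_\alpha$ with $n_\alpha\in N$. If $|\gamma|=j$, then $f^\gamma u=(-1)^j\gamma!\,n_\gamma$. In particular the $n_\alpha$ are determined by $u$, and $u\in N$ only if $n_\alpha=0$ for all $\alpha\ne0$.
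\item If $N'$ is a $D$-submodule of $N$, then $A_hN'=\bigoplus_\alpha\partial^\alpha N'$ and $A_hN'\cap N=N'$.
\item If $M=A_hN$, then $M$ is simple over $A_h$ if and only if $N$ is simple over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\in N$, the Leibniz rule and the choice of the $f_i$ give
$$f_i\,\partial^\alpha n\ \in\ -\alpha_i\,\partial^{\alpha-\varepsilon_i}n+\sum_{|\alpha'|\le|\alpha|-2}\partial^{\alpha'}N.$$
Repeating this $j$ times proves (1). The basis $\partial^\alpha\hat\xi^\beta$ shows that $A_hN'=\sum\partial^\alpha N'$, and (2) then follows from (1).

For (3), if $M$ is simple and $N'\ne0$, then $N'=A_hN'\cap N=N$. Conversely, by (1) every nonzero submodule of $M=\bigoplus\partial^\alpha N$ meets $N$ in a nonzero $D$-submodule. If $N$ is simple, that submodule therefore contains $N$ and equals $M$.
\end{proof}

\subsection{Subvarieties without first integrals}

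We first show that simple modules give rise to such subvarieties. We use Quillen's lemma \cite{Q}: if a filtered $k$-algebra has a finitely generated commutative associated graded algebra, then every endomorphism of a simple module is algebraic over $k$, and hence is a scalar.

\begin{lem}\label{noint}
Let $M$ be a simple $A$-module, and choose $0\neq m\in M$ whose annihilator $\p$ in $\co$ is maximal among the annihilators of nonzero elements. Then $\p$ is prime, and every first integral on the corresponding variety $Y$ is constant.
\end{lem}

\begin{proof}
Primeness is a standard consequence of maximality. Let $\varphi$ be a first integral, and choose $h$ as in \S\ref{chart} with $\varphi\in B$. The element $m$ has nonzero image in $M_h$, so $M_h$ is a simple $A_h$-module. By Lemma \ref{kash}, the annihilator $N$ of $\p$ in $M_h$ is simple over $D$.

By \eqref{comm}, multiplication by $\varphi$ is a $D$-endomorphism of $N$, and so it is a scalar $c$. The annihilator of $m$ in $\co_h$ is $\p\co_h$, whence $\varphi=c$.
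\end{proof}

The following proposition is a form of the Ax--Schanuel theorem. The argument is that of Ax \cite{Ax} and Rosenlicht \cite{Ros}, and we include it because it is short.

\begin{prop}\label{ax}
Let $Y\subseteq G$ be irreducible with no nonconstant first integral. Let $H$ be the smallest closed subgroup having a coset that contains $Y$, and put $W=F\cap\Lie H$. Then $H=G_W$ and
$$\dim Y-\dim_KF_Y\ \ge\ \dim H-\dim W.$$
\end{prop}

\begin{proof}
After a translation we may suppose that $Y\subseteq H$. Then $F_Y\subseteq W\otimes K$. The group $H$ is connected, and by its minimality a character of $H$ that is constant on $Y$ is trivial. A character of $H/G_W$ restricts to a first integral on $Y$, so it is trivial. Hence $H=G_W$.

\vskip 2mm
\noindent{\bf Claim:} An invariant $1$-form $\theta$ on $H$ whose restriction to $Y$ vanishes is zero.
\vskip 2mm
\noindent{\it Proof of the claim.} We can write $\theta=d\ell+\sum c_i\,d\chi_i/\chi_i$, where $\ell$ is an additive character, the $\chi_i$ are multiplicative characters, and the $c_i\in k$ are linearly independent over $\mathbb Q$. Take an irreducible curve in $Y$ meeting the smooth locus, and pull $\theta$ back to its smooth projective model. The residue at any point is $\sum c_i\ord(\chi_i)=0$. So the $\chi_i$ have no zeros or poles and are constant on the curve, and then so is $\ell$. Any two smooth points of $Y$ lie on such a curve. Thus $\ell$ and the $\chi_i$ are constant on $Y$, and hence trivial. \hfill$\square$
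\vskip 2mm

Let $\theta_1,\dots,\theta_n$ be a basis of the invariant forms on $H$ that vanish on $W$, so that $n=\dim H-\dim W$. Their images in $\Omega_{K/k}$ are closed and vanish on $F_Y$. By Cartan's formula their Lie derivatives along every $\xi\in F_Y$ are zero.

Suppose that these images are dependent over $K$. Take a shortest relation $\sum\varphi_i\theta_i=0$, with one coefficient equal to $1$. The relation $\sum\xi(\varphi_i)\theta_i=0$ is shorter, so each $\varphi_i$ is a first integral and lies in $k$. This contradicts the claim. The annihilator of $F_Y$ in $\Omega_{K/k}$ therefore has dimension at least $n$, which is the required inequality.
\end{proof}

\subsection{Bounds for the dimension}

We now combine these results.

\begin{thm}\label{necessary}
If $M$ is a simple $A$-module, then $\GK M\in\Sigma(G,F)$.
\end{thm}

\begin{proof}
Take $m$, $\p$ and $Y$ as in Lemma \ref{noint}, and $H$ and $W$ as in Proposition \ref{ax}. Let $f$ run over a basis of $\co/\p$ and $\alpha$ over $\mathbb N^{s-t}$. By Lemma \ref{kash}(1), the elements $\partial^\alpha fm$ are linearly independent. Hence
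$$\GK M\ \ge\ s-t+\dim Y\ \ge\ s+\dim H-\dim W.$$
On the other hand $M$ is a quotient of $A/A\p$, so $\GK M\le s+\dim Y$. If $H$ is trivial, these inequalities give $\GK M=s$.

Assume that $H$ is nontrivial. Then $W\ne0$ because $H=G_W$, and it remains to show that $\GK M\le s+\dim H-1$. This is clear if $\dim Y<\dim H$.

Otherwise $Y$ is a coset of $H$, and a nonzero $v\in W$ preserves $\p$. Right multiplication by $\partial_v$ is then an endomorphism of $A/A\p$. It is nonzero, and on symbols it is multiplication by $v$, so its image does not contain $\bar1$. Thus $A/A\p$ is not simple, $M$ is a proper quotient of it, and Lemma \ref{growth} applies.
\end{proof}

\section{Construction of simple modules}

In this section we realize all the elements of $\Sigma(G,F)$. Fix a nonzero subspace $W\subseteq F$ and put $H=G_W$. Replacing $W$ by $F\cap\Lie H$ leaves $H$ unchanged and can only enlarge the corresponding interval, so we assume that $W=F\cap\Lie H$. Let $p=\dim W$ and fix $t\in\gc1,p\dc$. We shall build a simple module of dimension $s+\dim H-p+t-1$.

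\subsection{A subvariety with a simple derivation}

Choose additive and multiplicative coordinates on $H$. To a coordinate $x$ we attach the invariant form $dx$ or $dx/x$, respectively. Since $H=G_W$, the forms attached to the additive coordinates are independent on $W$. Complete them to a basis of $W^*$ using some of the multiplicative coordinates.

This gives a decomposition $H=H_0\times T$, in which $T$ is a torus and $W\to\Lie H_0$ is bijective. Let $x_1,\dots,x_p$ be the coordinates of $H_0$, let $\theta_1,\dots,\theta_p$ be their forms, and let $\Lambda$ be the group of multiplicative characters of $T$. For each $\chi\in\Lambda$ there is a unique form
$$\theta_\chi=\sum_ic_i(\chi)\theta_i,\qquad c_i(\chi)\in k,$$
that agrees with $d\chi/\chi$ on $W$. The forms $d\chi/\chi-\theta_\chi$ cut out $W$ in $\Lie H$. No nontrivial character of $H$ is killed by $W$, and so:
\begin{equation}\label{dense}
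\text{if $\chi\ne1$, then $\theta_\chi$ is not of the form $d\chi_0/\chi_0$ for a homomorphism $\chi_0:H_0\to\Gm$.}
\end{equation}

Take indeterminates $z,y_2,\dots,y_t$, and put $y_i=1$ when $i=1$ or $i>t$. Choose distinct scalars $b_0,b_1,\dots,b_p$ and set
$$C_0=k[z,y_2^{\pm1},\dots,y_t^{\pm1}][(z-b_1)^{-1},\dots,(z-b_p)^{-1}],\qquad C=C_0[\Lambda].$$
Define a homomorphism $k[H]\to C$ that is the identity on $\Lambda$ by
$$x_i\mapsto\begin{cases}y_i/(z-b_i)&\text{if $x_i$ is additive,}\\ y_i(z-b_i)&\text{if $x_i$ is multiplicative.}\end{cases}$$
Its kernel defines an irreducible subvariety $Y\subseteq H\subseteq G$. We can recover $z$ and the $y_i$ rationally from $x_1,\dots,x_t$. So $Y$ has function field $K=\Fract C$, and
$$\dim Y=\dim H-p+t.$$

A derivation $\zeta$ of $K$ lies in $F_Y$ exactly when $\zeta(\chi)=\theta_\chi(\zeta)\chi$ for all $\chi\in\Lambda$. Therefore every derivation from $K_0=\Fract C_0$ to $K$ extends uniquely to an element of $F_Y$, and $\dim_KF_Y=t$. Choose $\lambda_2,\dots,\lambda_t\in k$ linearly independent over $\mathbb Q$. The extensions of
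$$\xi=\frac{\partial}{\partial z}+\sum_{i=2}^t\lambda_iy_i\frac{\partial}{\partial y_i},\qquad\eta_i=y_i\frac{\partial}{\partial y_i}\quad(2\le i\le t)$$
form a basis of $F_Y$. They preserve $C$, and they commute by the uniqueness of the extension.

\begin{lem}\label{simpleder}
\begin{enumerate}
\item The ring $C$ is $\xi$-simple.
\item The elements $y_i/(z-b_0)$, for $2\le i\le t$, are linearly independent over $k$ modulo $\xi(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a standard criterion.

\vskip 2mm
\noindent{\bf Claim:} Let $S$ be a $\xi$-simple domain and $\Lambda'$ a free abelian group. Suppose that $\xi$ extends to $S[\Lambda']$ with $\xi(\chi)=\mu_\chi\chi$ and $\mu_\chi\in S$. If no $\mu_\chi$ with $\chi\neq1$ has the form $\xi(\psi)/\psi$ with $\psi\in\Fract S$, then $S[\Lambda']$ is $\xi$-simple.
\vskip 2mm
\noindent{\it Proof of the claim.} Extend a nonzero $\xi$-stable ideal $I$ to $(\Fract S)[\Lambda']$. In the extension choose a nonzero element with the fewest terms, normalized as $1+\sum_{\chi\ne1}\psi_\chi\chi$. Its derivative has fewer terms and so vanishes. This gives $\xi(\psi_\chi)=-\mu_\chi\psi_\chi$, and the hypothesis forces $\psi_\chi=0$. Hence $I\cap S\ne0$, and $1\in I$. \hfill$\square$
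\vskip 2mm

(1) The ring $k[z]$ is $\xi$-simple, and a nonzero constant is not a logarithmic derivative in $k(z)$. By the claim, $k[z,y_2^{\pm1},\dots,y_t^{\pm1}]$ is $\xi$-simple, and so is its localization $C_0$.

We apply the claim again, with $\mu_\chi=\theta_\chi(\xi)$. For $b\in k$, let $\ord_b$ be the valuation of $K_0$ along $z=b$. The derivation $\xi$ preserves its valuation ring and $\xi(z-b)=1$. For $0\neq\psi\in K_0$ it follows that
$$\frac{\xi(\psi)}{\psi}-\frac{\ord_b\psi}{z-b}$$
is regular along $z=b$. The function $\theta_i(\xi)$ is regular along $z=b_j$ for $j\ne i$. Along $z=b_i$ it has a double pole if $x_i$ is additive, and it equals $1/(z-b_i)$ plus a constant if $x_i$ is multiplicative.

So an equality $\theta_\chi(\xi)=\xi(\psi)/\psi$ forces $c_i(\chi)=0$ for the additive coordinates and $c_i(\chi)\in\mathbb Z$ for the multiplicative ones. By \eqref{dense} this happens only for $\chi=1$. Hence $C$ is $\xi$-simple.

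(2) Let $\ord$ be the valuation of $K$ given by the prime ideal $(z-b_0)$ of $C$. If $\ord\psi\ge0$, then $\ord\xi(\psi)\ge0$. If $\ord\psi<0$, then $\ord\xi(\psi)=\ord\psi-1\le-2$. Thus no element of $\xi(K)$ has valuation $-1$. Every nontrivial linear combination of the $y_i/(z-b_0)$ has valuation $-1$.
\end{proof}

\subsection{A first-order equation}

Let $\p$ be the ideal of $Y$ in $\co$. Choose $h$ as in \S\ref{chart} for the basis $\eta_2,\dots,\eta_t,\xi$, in such a way that $B$ contains $C$ and $(z-b_0)^{-1}$. Every nonzero ideal of $B$ meets $C$ nontrivially, so $B$ is $\xi$-simple.

The kernel of $\xi$ on $B$ is $k$. Indeed, if $\xi(\varphi)=0$ and $c$ is a value of $\varphi$, then $\varphi-c$ generates a proper $\xi$-stable ideal and so is zero.

For $g\in\co_h$ we define
$$M(g)=A_h\big/\big(A_h\p+A_h(\hat\xi-g)\big),\qquad\kappa_i=\omega(\eta_i,\xi)-\eta_i(g)\in B\quad(2\le i\le t),$$
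and we write $m$ for the image of $1$ in $M(g)$.

\begin{prop}\label{local}
The annihilator $N$ of $\p$ in $M(g)$ is a free $B$-module on the elements $\hat\eta^\beta m$, $\beta\in\mathbb N^{t-1}$. If the $\kappa_i$ are linearly independent over $k$ modulo $\xi(B)$, then $M(g)$ is a simple $A_h$-module.
\end{prop}

\begin{proof}
Put $\Delta=\hat\xi-g$. By Lemma \ref{kash}(1) and the basis of $A_h$ found in \S\ref{chart}, the annihilator $N_0$ of $\p$ in $A_h/A_h\p$ is a free $B$-module on the elements $\hat\eta^\beta\hat\xi^j\bar1$.

The submodule $N_1=D\Delta\bar1$ is spanned over $B$ by the $\hat\eta^\beta\hat\xi^j\Delta\bar1$. Each of these equals $\hat\eta^\beta\hat\xi^{j+1}\bar1$ plus terms of lower order. So $N_0/N_1$ is free on the images of the $\hat\eta^\beta\bar1$. By Lemma \ref{kash}, $M(g)=\bigoplus\partial^\alpha(N_0/N_1)$ and $N=N_0/N_1$. This proves the first statement.

For the second it suffices, by Lemma \ref{kash}(3), to show that $N$ is simple over $D$. We have $\Delta m=0$, and \eqref{comm} gives $[\Delta,f]=\xi(f)$ and $[\Delta,\hat\eta_i]=-\kappa_i$ on $N$. Hence, for $f\in B$,
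\begin{equation}\label{delta}
\Delta f\hat\eta^\beta m\ \in\ \xi(f)\hat\eta^\beta m-\sum_i\beta_if\kappa_i\,\hat\eta^{\beta-\varepsilon_i}m+\sum_{|\gamma|\le|\beta|-2}B\hat\eta^\gamma m .
\end{equation}

Let $N'$ be a nonzero $D$-submodule. Order the multi-indices by degree and then lexicographically, and let $\beta$ be the least leading index of a nonzero element of $N'$. The leading coefficients of the elements of $N'$ with leading index $\beta$, together with $0$, form an ideal of $B$. It is $\xi$-stable by \eqref{delta}, so it contains $1$.

Thus $N'$ has an element $u=\sum_{\gamma\le\beta}\varphi_\gamma\hat\eta^\gamma m$ with $\varphi_\beta=1$. By \eqref{delta}, $\Delta u$ involves only indices smaller than $\beta$, so $\Delta u=0$.

Suppose that $\beta\ne0$. The terms of degree $|\beta|$ in $\Delta u$ give $\xi(\varphi_\gamma)=0$, and so $\varphi_\gamma\in k$, whenever $|\gamma|=|\beta|$. The terms of degree $|\beta|-1$ give
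$$\xi(\varphi_\gamma)=\sum_i(\gamma_i+1)\,\varphi_{\gamma+\varepsilon_i}\,\kappa_i\qquad(|\gamma|=|\beta|-1).$$
Take $\gamma=\beta-\varepsilon_j$ for some $j$ with $\beta_j>0$. The right side is then a nontrivial $k$-linear combination of the $\kappa_i$, contrary to our hypothesis. So $\beta=0$, $u=m$ and $N'=N$.
\end{proof}

It remains to choose $g$ so that neither the localization at $h$ nor the one at $e$ is needed.

\begin{thm}\label{sufficient}
Let $R$ be a subalgebra of $A$ and let $e\in R$ be a unit of $A$. Assume that for each $x\in A$ we have $e^\nu x\in R$ for all large $\nu$. Then every element of $\Sigma(G,F)$ is the dimension of a simple $A$-module that has a nonzero element $m$ with $m\in eRm$.
\end{thm}

\begin{proof}
Recall that $e$ is a unit of $\co$. For the value $s$, take $A/A\mathfrak m$ with $\mathfrak m$ a maximal ideal of $\co$. Here $t=0$, we may take $h=1$, and $N=k\bar1$. So this module is simple by Lemma \ref{kash}, and has dimension $s$ by Lemma \ref{growth}. The element $e$ acts on $\bar1$ by a nonzero scalar, as required.

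Now fix $W$ and $t$ as above. Let $g_1\in\co_h$ be a lift of $(y_2+\dots+y_t)/(z-b_0)$, with $g_1=0$ if $t=1$. Choose $\ell$ and then $\nu$ so large that
$$h^{\ell-2}\hat\xi\in A,\qquad h^{\ell-1}g_1\in\co,\qquad e^{\nu-1}h^\ell\hat\xi\in R,\qquad e^{\nu-1}h^\ell g_1\in R.$$
Put $q=e^\nu h^\ell$ and $g=q^{-1}+cg_1$, where $c\in k$. Then
$$\kappa_i=\kappa_i^0-\frac{c\,y_i}{z-b_0},$$
with $\kappa_i^0$ independent of $c$.

By Lemma \ref{simpleder}(2), there are linear forms on $K/\xi(K)$ dual to the $y_i/(z-b_0)$. Their values on the $\kappa_i$ form a matrix $Z-cI$ with $Z$ independent of $c$. Choose $c$ so that this matrix is invertible. By Proposition \ref{local}, $M(g)$ is then simple over $A_h$.

Set $M=Am\subseteq M(g)$. Multiplying the equation $\hat\xi m=gm$ by $q$ gives
$$m=am,\qquad\text{where }a=q(\hat\xi-cg_1)\in eR.$$

\vskip 2mm
\noindent{\bf Claim:} $M$ is a simple $A$-module.
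\vskip 2mm
\noindent{\it Proof of the claim.} Write $a=h^2a_1+ha_0$, where $a_1\in A$ has order at most one and $a_0\in\co$. If an element $u$ of an $A$-module satisfies $h^nu=0$ with $n\ge1$, then
$$h^{n-1}au=a_1h^{n+1}u-(n+1)[a_1,h]h^nu+a_0h^nu=0.$$
So $a$ acts nilpotently on every element killed by a power of $h$.

Let $M'$ be a nonzero submodule of $M$. It generates $M(g)$ over $A_h$, so the image $\bar m$ of $m$ in $M/M'$ is killed by a power of $h$. As $\bar m=a\bar m$, we get $\bar m=0$ and $M'=M$. \hfill$\square$
\vskip 2mm

We finally compute the dimension. The element $1-a$ kills $m$, and its symbol $-q\xi$ is nonzero modulo $\p$. So $M$ is a proper quotient of $A/A\p$, and $\GK M\le s+\dim Y-1$ by Lemma \ref{growth}.

For the opposite inequality, choose $j$ with $\eta_i'=h^j\hat\eta_i\in A$ for all $i$. The element $(\eta')^\beta m$ equals $h^{j|\beta|}\hat\eta^\beta m$ plus terms of lower degree, so these elements form a $B$-basis of $N$. By Lemma \ref{kash}(1), the elements
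$$\partial^\alpha f\,(\eta')^\beta m\qquad(\alpha\in\mathbb N^{s-t},\ \beta\in\mathbb N^{t-1})$$
of $M$ are linearly independent when $f$ runs over a basis of $\co/\p$. Therefore $\GK M\ge(s-t)+\dim Y+(t-1)$, and so
$$\GK M=s+\dim Y-1=s+\dim H-p+t-1.$$
As $t$ runs over $\gc1,p\dc$, this covers the interval attached to $W$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

By \S\ref{structure}, Theorem \ref{main} is contained in the following statement.

\begin{thm}\label{mainbody}
Let $R$ be a prime factor ring of $U(\g)$ and let $e$ be a nonzero semi-invariant such that $R[e^{-1}]\simeq D(G,F,\omega)$ is simple. Then $\GK R=s+\dim G$, and the set of dimensions of the faithful simple $R$-modules is $\Sigma(G,F)$.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{transfer}. A faithful simple $R$-module has its dimension in $\Sigma(G,F)$, by Lemma \ref{transfer}(1) and Theorem \ref{necessary}. Conversely, the modules of Theorem \ref{sufficient} are faithful and simple over $R$ by Lemma \ref{transfer}(2). By Lemma \ref{transfer}(1) they have the same dimension over $R$ as over $R[e^{-1}]$.
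\end{proof}

\section{Intervals and gaps}

In this section we evaluate $\Sigma(G,F)$ in some special cases.

\subsection{Proof of Theorem \ref{special}}

Since $P$ has infinite codimension and $G_F=G$, we have $s\ge1$. The subspace $W=F$ contributes the interval $\gc d-s,d-1\dc$. Every $W$ satisfies $\dim W\le\dim G_W\le\dim G$. This proves (1).

Under the hypothesis of (2), a nonzero $W$ satisfies $\dim W\le s-\dim G+\dim G_W$. Its interval therefore starts at $\dim G=d-s$ or later, and (2) follows.

If $\g$ is algebraic, Gabber's inequality states that $2\GK M\ge\GK\big(U(\g)/\operatorname{ann}M\big)$ for every finitely generated module $M$ \cite[Theorem 9.11]{KL}. Applied to a simple module of dimension $s$, it gives $2s\ge d=s+\dim G\ge2s$. So $d=2s$, and (3) follows from (1). \hfill$\square$

\subsection{Metabelian Lie algebras}

Let $F$ be a vector space of dimension $s$. Let $\gamma_1,\dots,\gamma_n$ span $F^*$ and be linearly independent over $\mathbb Z$, and let $\Gamma$ be the group they generate. Form the semidirect product $\g=F\ltimes\bigoplus kx_i$, with $[v,x_i]=\gamma_i(v)x_i$. For a subspace $W\subseteq F$, let $\rho(W)$ be the rank of the group of elements of $\Gamma$ that vanish on $W$.

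\begin{prop}\label{metab}
The dimensions of the faithful simple $U(\g)$-modules form the set
$$\{s\}\cup\bigcup_{0\neq W\subseteq F}\gc\,s+n-\rho(W)-\dim W,\ s+n-\rho(W)-1\,\dc.$$
\end{prop}

\begin{proof}
With $e=x_1\cdots x_n$ we have $U(\g)[e^{-1}]=\mathcal A(F,0,\Gamma)=D(\Gm^n,F,0)$. This algebra is simple by Theorem \ref{mcc}. Since $\dim G_W=n-\rho(W)$, the result follows from Theorem \ref{mainbody}.
\end{proof}

When $s=2$, this set consists of $2$, $n$, $n+1$ and the numbers $n+1-\rho$, where $\rho$ runs over the ranks of the intersections of $\Gamma$ with lines in $F^*$.

For the weights \eqref{example}, every such intersection embeds in $\mathbb Z+\mathbb Z\sqrt2+\mathbb Z\sqrt3$ by a coordinate projection, so $\rho\le3$. The axes give $\rho=3$ and the line through $(1,\sqrt2)$ gives $\rho=2$. We obtain $\{2,4,5,6,7\}$, as announced.

\begin{proof}[Proof of Theorem \ref{gaps}]
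Write $n=\rho_1+\dots+\rho_l$ with $l\ge2$ and $\{\rho_1,\dots,\rho_l\}=J\cup\{1\}$. Choose algebraically independent complex numbers $\tau_i$ and $\sigma_{ij}$, for $1\le i\le l$ and $1\le j\le\rho_i$. Take $F=\mathbb C^2$ with the $n$ weights $\sigma_{ij}(1,\tau_i)$. These span $F^*$ and are independent over $\mathbb Z$.

A nonzero element of $\Gamma$ has the form $\gamma=\sum_ia_i(1,\tau_i)$, where $a_i$ is an integral linear form in the $\sigma_{ij}$ with first index $i$. Put $a=\sum a_i$, which is nonzero. Let $\gamma'=\sum a_i'(1,\tau_i)$ and $a'=\sum a'_i$. Comparing coefficients of the $\tau_i$ shows that $\gamma'\in\mathbb C\gamma$ if and only if $a'a_i=aa_i'$ for all $i$.

If only one $a_i$ is nonzero, this says that $a'_j=0$ for $j\ne i$. The line $\mathbb C\gamma$ then meets $\Gamma$ in rank $\rho_i$. If at least two are nonzero, then the linear form $a$ divides none of the nonzero $a_i$, so it divides $a'$. In that case $\gamma'\in\mathbb Q\gamma$ and the rank is $1$.

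The positive ranks that occur are thus the elements of $J\cup\{1\}$, and Proposition \ref{metab} gives the result.
\end{proof}

\section{A question}

The multiplicative analogues of McConnell's algebras are the quantum tori studied by McConnell and Pettit \cite{MP}. Gaps among the dimensions of their simple modules are known in special cases \cite{GA}. Proposition \ref{ax} is a statement about derivations, and our argument does not cover these algebras.

\begin{ques}
Is there a formula, comparable to Theorem \ref{main}, for the dimensions of the simple modules over an arbitrary quantum torus in terms of its commutation bicharacter?
\end{ques}

\end{document}
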